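\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\pagestyle{headings}
\title{Approximation Algorithms for Boxicity\\ Beyond the $n/\log n$ Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The boxicity of a graph is the least $k$ for which it is an intersection graph of axis parallel boxes in $\mathbb{R}^k$. For graphs on $n$ vertices, no factor $n^{1-\epsilon}$ is achievable in polynomial time unless $NP=ZPP$. The best known approximation factor has been $O(n\sqrt{\log\log n}/\sqrt{\log n})$, due to Adiga, Babu and Chandran. We give a randomized polynomial time algorithm with approximation factor $n/(\log n)^{3/2-o(1)}$.

We obtain the same factor for cubicity, for the dimension of finite posets, for the chain cover number of bipartite graphs and for the threshold dimension of split graphs.
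\end{abstract}

\section{Introduction}
A box (cube) representation of dimension $k$ of a graph $G(V,E)$ is a collection of $k$ (unit) interval graphs on $V$ whose edge sets have intersection $E$. The least possible $k$ is the boxicity $box(G)$ (the cubicity $cub(G)$), taken to be zero when $G$ is complete. Both notions are due to Roberts \cite{Rob}. Boxicity is closely tied to the dimension of posets and to covering a bipartite graph by chain graphs \cite{Yan}.

It is NP-complete even to recognize graphs of boxicity two \cite{Kra}. Chalermsook, Laekhanukit and Nanongkai \cite{CLN} ruled out approximation factors $n^{1-\epsilon}$ for boxicity and poset dimension, unless $NP=ZPP$. The first $o(n)$ factors were obtained by Adiga, Babu and Chandran \cite[Theorem 3]{ABC12}, \cite{ABC18}:
\[
O\left(\frac{n\sqrt{\log\log n}}{\sqrt{\log n}}\right)\text{ for boxicity},\qquad
O\left(\frac{n(\log\log n)^{3/2}}{\sqrt{\log n}}\right)\text{ for cubicity}.
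\]
Their algorithm cuts the vertex set into small groups and separates the non-edges at each group optimally. Parameterized algorithms, the other subject of \cite{ABC12}, have since been developed further \cite{BCJS,DGGGW}, but we know of no improvement of these two factors.

Recently, Hodor, Micek and Trotter \cite{HMT} showed that a poset with no standard example of order $d$ has dimension $O(d\,n^{1-1/(2^{d-1}-1)}\log n)$. This bound is below $n$ only for $d=O(\log\log n)$. In fact, no algorithm that uses only standard examples as lower bounds can beat the factor $n/\log n$. A random poset of height two with edge probability $1/2$ has dimension $\Omega(n)$ \cite{EKT}, while its standard examples have order $O(\log n)$.

\subsection*{Our results}
Throughout, $\rho(n)$ denotes a function of the form
\[
\rho(n)=\frac{n\cdot 2^{O(\sqrt{\log\log n})}}{(\log n)^{3/2}}=\frac{n}{(\log n)^{3/2-o(1)}}.
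\]
\begin{theorem}\label{thmain}
There is a randomized polynomial time algorithm which, given a graph $G$ on $n$ vertices, computes a box representation $\mathcal{B}$ and a cube representation $\mathcal{C}$ of $G$. With probability at least $1-2^{-n}$, they satisfy $|\mathcal{B}|\le\rho(n)\cdot box(G)$ and $|\mathcal{C}|\le\rho(n)\cdot cub(G)$.
\end{theorem}
We derive this from a theorem on $0/1$ matrices. For a column $v$, let $Z(v)$ be the set of rows in which $v$ has a zero. By an \emph{entry} we always mean a position $(u,v)$ that holds a one. A \emph{list} is a finite sequence of rows, with repetitions allowed. It \emph{covers} the entry $(u,v)$ if $u$ occurs in it with no row of $Z(v)$ occurring earlier. A \emph{model} of dimension $b$ assigns points $x_u,y_v\in\mathbb{R}^b$ to the rows and columns so that
\[
u\in Z(v)\iff x_{ui}\le y_{vi}\text{ for all } 1\le i\le b.
\]
\begin{theorem}\label{thmat}
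There are a function $b(n)=(\log n)^{3/2}\,2^{-O(\sqrt{\log\log n})}$ and a randomized polynomial time algorithm with the following property. Given a $0/1$ matrix with at most $n$ rows and at most $n$ columns, the algorithm outputs at most $n$ lists that cover all entries. If the matrix has a model of dimension at most $b(n)$, then with probability at least $1-2^{-n}$ there are only $O(n/\log^3 n)$ lists.
\end{theorem}
The model is not given to the algorithm and appears only in the analysis. Sections \ref{sectree} and \ref{secsplit} develop the two parts of the algorithm, and Section \ref{secapprox} proves both theorems.\\\\
\textbf{Corollaries:} The factor $\rho(n)$ is also achieved for partial order dimension (Corollary \ref{corposet}), and for the chain cover number of bipartite graphs and the threshold dimension of split graphs (Corollary \ref{corchain}). The previous factor for each was $O(n\sqrt{\log\log n}/\sqrt{\log n})$ \cite{ABC18}.\\\\
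\textbf{Remarks:}
\begin{itemize}
\item[(1)] The algorithm repeatedly splits the rows into pieces. If many columns have almost no zeros on many pieces, then short lists can be concatenated into a good long one. Otherwise we find a submatrix with a simpler model. In a first stage, we reach a submatrix in which only $s\approx\sqrt{\log n}$ coordinates matter for each of many columns. In each later stage, we increase the share of the entries that a single coordinate accounts for.
\item[(2)] Several ingredients have known sources. Restricting to the zeros of a column so as to eliminate coordinates comes from the disjointness protocol of Babai, Frankl and Simon \cite{BFS}, and the use of all-zero rectangles goes back to Aho, Ullman and Yannakakis \cite{AUY}. Playing such restrictions against sparsity is the idea of Wigderson's coloring algorithm \cite{Wig}, used for digraphs in \cite{CGKNT} and for posets in \cite{HMT}. Random rows handle sparse columns as in F\"uredi and Kahn \cite{FK}, and concatenating solutions across an almost complete pair follows Erd\H{o}s and Hajnal \cite{EH}. We also use the range tree decomposition \cite{Ben} and a symmetry argument in the style of Clarkson and Shor \cite{CS}.
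\item[(3)] Unlike the algorithm of \cite{ABC12}, ours is randomized. We do not know whether the exponent $3/2$ can be raised, and we do not reach the factor $O(n(\log\log n)^2/\log^3 n)$ known for chromatic number \cite{Hal}. The exponent arises because the first stage handles $b\approx s\log n$, while the later stages need about $2^{s^2}$ rows.
\end{itemize}

\section{Prerequisites}\label{secpre}
We write $\log$ for the logarithm to base two, and assume that $n$ is sufficiently large. The following parameters are used throughout:
\begin{gather*}
c=2^{-6},\qquad \theta=2^{-8},\qquad \delta=2^{-13},\qquad \ell=\lceil\log\log n\rceil,\\
s=\left\lfloor 2^{-\kappa\sqrt{\ell}}\sqrt{\log n}\right\rfloor,\qquad b=b(n)=\left\lfloor \frac{s\log n}{\ell^5}\right\rfloor.
\end{gather*}
Here $\kappa$ is a positive constant, fixed in Section \ref{secsplit}. Note that $b\le\log^2 n$ and that $s$ tends to infinity. Until the end of Section \ref{secsplit}, we fix a matrix with at most $n$ rows and columns, and a model of it of dimension $b$. A model of smaller dimension can be padded with constant coordinates. Entries named $e$ and $e'$ are always $(u,v)$ and $(u',v')$.

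A coordinate $i$ is \emph{active} for a column $v$ on a set $S$ of rows if $x_{ui}>y_{vi}$ for some $u\in S$. Let $A(v,S)$ be the set of such coordinates. It can only shrink when $S$ shrinks, and
\begin{equation}\label{eqkill}
S\subseteq Z(v')\text{ and } y_{v'i}\le y_{vi}\quad\Longrightarrow\quad i\notin A(v,S).
\end{equation}
Every entry $(u,v)$ has a \emph{witness}, that is, a coordinate $i$ with $x_{ui}>y_{vi}$. A witness is active for $v$ on every set containing $u$.

\begin{definition}
A \emph{block} $(C,w)$ consists of a set $C$ of rows, whose size is a power of two, and nonnegative weights $w$ on the entries in these rows, with total at most $1/|C|$ in each row. We write $w(F)$ for the weight of a set $F$ of entries, and $\|w\|\le1$ for the total weight. The \emph{value} of a list in the block is $|C|$ times the weight of the entries it covers.
\end{definition}
The value of a list is at most its length. We will twice use the fact that, for nonnegative numbers $p(e)$ on any set of entries and any coordinate $i$,
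\begin{equation}\label{eqhalf}
\sum_{e}\ \sum_{e':\,y_{v'i}\le y_{vi}}p(e)p(e')\ \ge\ \frac12\Big(\sum_e p(e)\Big)^2 .
\end{equation}

\begin{lemma}\label{lmdyadic}
Let $S$ be a nonempty set of rows, let $d\ge 8s\ell$ and let $\epsilon=\delta2^{-d}$. There is a family of at most $2^{2d}$ pairs $(A,Q)$, where $A$ is a set of at most $s$ coordinates, $Q\subseteq S$ and $|Q|\ge2^{-2d}|S|$, with the following property. For every column $v$ with $|A(v,S)|\le s$ and $|Z(v)\cap S|\ge\epsilon|S|$, some pair has $A=A(v,S)$ and $Q\subseteq Z(v)$.
\end{lemma}
The short proof is in the Appendix.

\begin{lemma}[Adiga and Chandran \cite{AC}; see \cite{ABC18}]\label{lmcube}
A cube representation of dimension $O(\log n)$ of an interval graph on $n$ vertices can be computed in polynomial time.
\end{lemma}

\section{Sampling a List from a Tree of Blocks}\label{sectree}
This section describes a random list and gives a condition under which its value is large. Fix a positive multiple $d$ of four and a power of two $N\ge1/\delta$. A column $v$ is \emph{sparse} on a set $P$ of rows if $|Z(v)\cap P|\le2^{-d}|P|$, and \emph{dense} on $P$ otherwise.

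Given a block $(C,w)$ with $|C|\ge N^d$, we build a tree of depth $d$ with root $(C,w)$. Every node $\tau$ is a block $(C_\tau,w_\tau)$. At an internal node, $C_\tau$ is partitioned into $N$ \emph{pieces} of equal size. This is done by a randomized rule given in Section \ref{secsplit}, with fresh randomness at each node. Each piece $P$ gives two children: an \emph{upper child} $\tau^+_P$ with row set $P$, and a \emph{lower child} $\tau^-_P$ with row set $C_\tau$.

To define their weights, consider an entry $e$ with $u\in C_\tau$. Let $P(e)$ be the piece containing $u$, and let $\mathcal{P}(e)$ be the set of the other pieces on which $v$ is sparse. Call $e$ \emph{free} at $\tau$ if $|\mathcal{P}(e)|\ge cN$. We let $e$ move to a random child as follows.
\begin{itemize}
\item If $e$ is not free, it moves to $\tau^+_{P(e)}$.
\item If $e$ is free, it moves to $\tau^+_{P(e)}$ with probability $1-\theta$. With probability $\theta$, it moves to $\tau^-_P$ for a uniformly random $P\in\mathcal{P}(e)$.
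\end{itemize}
For each child $\tau'$, put
\[
w_{\tau'}(e)=N\cdot w_\tau(e)\cdot\Pr[e\text{ moves to }\tau'].
\]
Since $\theta\le c$, we have $|C_{\tau'}|w_{\tau'}(e)\le|C_\tau|w_\tau(e)$. Thus the children are blocks, and the value of a list at the root is at least its value at any other node.

The \emph{random list} of a leaf $\tau$ is one uniformly random row of $C_\tau$. At an internal node $\tau$, choose a piece $P$ uniformly at random. Write down a random list of $\tau^+_P$, followed by an independent random list of $\tau^-_P$. By induction, every position in the list of $\tau$ holds a uniformly distributed row of $C_\tau$. The list of the root has length $2^d$.

For the analysis, fix a set $F$ of entries with $\lambda=w(F)>0$. The \emph{tracked entry} is chosen from $F$ with probability proportional to $w$, and then moves from the root to a leaf. For a fixed tree, an entry $e\in F$ and a node $\tau$ of depth $h$, the definition of the weights gives
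\begin{equation}\label{eqwalk}
\Pr[e\text{ is tracked and visits }\tau]=\frac{w_\tau(e)}{\lambda N^h},\qquad\quad
\sum_{\tau\text{ of depth }h}\|w_\tau\|=N^h\|w\|.
\end{equation}
A coordinate $i$ is \emph{blocked} for $e$ at $\tau$ if there are at least $cN$ pieces at $\tau$ on which both $v$ is dense and $i$ is active for $v$.

\begin{lemma}\label{lmgain}
Let $\lambda2^{d/1024}\ge8\log^5n$. Suppose that with probability at least $1/2$, over the tree and the tracked entry $e$ with its moves, some coordinate is active for $v$ on the row set of the leaf reached by $e$ and is blocked for $e$ at no more than $d/4$ of the nodes visited. Then, with probability at least $2^{-d}$, the random list of the root has value at least $\log^5n$.
\end{lemma}
\begin{proof}
Let $f$ be the number of visited nodes at which the tracked entry is free. We first bound the expected value of the list in terms of $f$, and then show that $f$ is often large.

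Fix the tree. For an entry $e$ with $u\in C_\tau$, let $g_\tau(e)$ be $|C_\tau|$ times the probability that the list of $\tau$ covers $e$. At a leaf, $g_\tau(e)=1$. At an internal node, $e$ is covered if $P(e)$ is chosen and the upper list covers $e$. It is also covered if some $P\in\mathcal{P}(e)$ is chosen, the upper list avoids $Z(v)$, and the lower list covers $e$. In this case the upper list has at most $2^{d-1}$ positions, each uniform on $P$, so it avoids $Z(v)$ with probability at least $1/2$. These events are disjoint, and hence
\[
g_\tau(e)\ \ge\ g_{\tau^+_{P(e)}}(e)+\frac1{2N}\sum_{P\in\mathcal{P}(e)}g_{\tau^-_P}(e).
\]
Let $\tau'$ be the random child to which $e$ moves. If $e$ is not free, the inequality gives $g_\tau(e)\ge g_{\tau'}(e)$. If $e$ is free, it gives $g_\tau(e)\ge(1+\theta)\E[g_{\tau'}(e)]$, because $(1+\theta)(1-\theta)\le1$ and $(1+\theta)\theta\le c/2$. Iterating, summing over $F$ with weights $w$, and averaging over the tree, we get
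\begin{equation}\label{eqvalue}
\E[\text{value of the list}]\ \ge\ \lambda\,\E\big[(1+\theta)^f\big].
\end{equation}

Again fix the tree. For each node and coordinate $i$, sort the pieces $P$ by decreasing $\max_{u\in P}x_{ui}$, breaking ties in a fixed way. A move to the upper child of one of the first $2cN$ pieces is called \emph{$i$-high}.

Suppose that $i$ is active for $v$ on the leaf reached by $e$. Consider a visited node at which $e$ is not free and $i$ is not blocked. There $e$ moves to the upper child of $P(e)$, so $i$ is active on $P(e)$. Among the pieces on which $i$ is active, $v$ is dense on fewer than $cN$. It is sparse on at most $cN$, counting $P(e)$. These pieces form an initial segment of the sorted order, so the move is $i$-high. Therefore, if the event in the hypothesis occurs and $f<d/4$, then for some $i$ at least $d/2$ moves are $i$-high.

For each $i$, the number of leaves whose path has at least $d/2$ such moves is at most
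\[
2^d(2cN)^{d/2}(2N)^{d/2}=2^{-d}N^d.
\]
By (\ref{eqwalk}), each leaf is reached with probability at most $1/(\lambda N^d)$. So all these leaves together, over all $i$, have probability at most $b2^{-d}/\lambda\le1/4$. It follows that $\Pr[f\ge d/4]\ge1/4$.

Since $(1+\theta)^{256}\ge2$, the right side of (\ref{eqvalue}) is at least $\frac{\lambda}{4}2^{d/1024}\ge2\log^5n$. The value never exceeds $2^d$, and the lemma follows.
\qed
\end{proof}

\section{Algorithms for Splitting a Block}\label{secsplit}
We now give the rule that produces the pieces. It is used in stages $0,1,\ldots,J$, with the following parameters. Let $R=2^{\lceil\sqrt{\ell}\rceil}$, and for stage $0$ put
\[
d_0=6144\ell,\qquad s_0=\frac{cs}{2d_0},\qquad r_0=\left\lceil\frac{4b\ln(1+b)}{s_0\delta^2}\right\rceil .
\]
Let $J$ be the least integer with $R^J\ge16b2^{d_0}$. For $1\le j\le J+1$, put
\[
d_j=8s\ell\cdot2^{14(j-1)},\qquad r_j=\frac{2R}{\delta^3},\qquad K_j=R^{J+1-j},\qquad \lambda_j=2^{-d_j/2048}.
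\]
We have $J=O(\sqrt{\ell})$ and $K_1=2^{O(\ell)}$, with constants independent of $\kappa$. Also $d_1/\ell$ tends to infinity and $r_0=O(\log n/\ell^3)$. As $Rd_J^2\le s^22^{O(\sqrt{\ell})}$, we can fix $\kappa$ so that
\begin{equation}\label{eqbudget}
\sum_{j=0}^{J}r_jd_j^2=O\left(\frac{\log n}{\ell}\right).
\end{equation}
Stage $j$ builds the tree of Section \ref{sectree} with $d=d_j$, $r=r_j$ and $N=2^{2dr}$. Let $\epsilon=\delta2^{-d}$, and call a column $v$ \emph{thick} on $S$ if $|Z(v)\cap S|\ge\epsilon|S|$.

\begin{definition}
A \emph{grouping} of a set $S$ of rows is a collection of disjoint sets of entries, called groups. Each group $\Gamma$ has a \emph{core} $S_\Gamma\subseteq S$ such that $|S_\Gamma|\ge2^{-2d}|S|$ and $S_\Gamma\subseteq Z(v)$ for all $(u,v)\in\Gamma$.
\end{definition}
The groups may contain entries in any row of the current node, not only in the rows of $S$. Each stage has its own way of computing groupings, described below.

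Consider an internal node $\tau$. If $\|w_\tau\|=0$, split it arbitrarily. Otherwise let $\nu=w_\tau/\|w_\tau\|$. The first $(1-\delta)N$ pieces are \emph{extracted} one after another, each as follows.
\begin{itemize}
\item[(1)] Let $S_0$ be the set of rows of $C_\tau$ that are not yet in a piece.
\item[(2)] For $a=0,\ldots,r-1$, compute a grouping of $S_a$. Choose each group $\Gamma$ with probability $\nu(\Gamma)$, and let $S_{a+1}=S_\Gamma$. With the remaining probability, let $S_{a+1}=S_a$.
\item[(3)] Choose $a^*$ uniformly from $\{0,\ldots,r-1\}$. The new piece is a uniformly random subset of $S_{a^*}$ of size $|C_\tau|/N$.
\end{itemize}
Step (3) is possible because $|S_{a^*}|\ge\delta2^{-2d(r-1)}|C_\tau|\ge|C_\tau|/N$. The remaining rows are divided arbitrarily into the last $\delta N$ pieces. By Markov's inequality, for any column $v$,
\begin{equation}\label{eqthick}
\Pr[v\text{ is not thick on }S_{a^*}\text{ but is dense on the new piece}]\le\delta.
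\end{equation}
Condition on the partitions at the proper ancestors of $\tau$, and on the tracked entry visiting $\tau$. By (\ref{eqwalk}), the tracked entry then has distribution $\nu$ conditioned on $F$, and it is independent of the random choices made in splitting $\tau$. We use this in both lemmas below.

\begin{definition}
For $1\le j\le J$, a block $(C,w)$ is \emph{$j$-good} if there is a set $F$ of entries in its rows such that
\begin{itemize}
\item[(1)] the entries of $F$ have a common witness,
\item[(2)] $|A(v,C)|\le s$ for all $(u,v)\in F$, and
\item[(3)] $w(F)\ge\lambda_j$ and $w(F)\ge\|w\|/K_j$.
\end{itemize}
\end{definition}

\subsection{Reducing the number of active coordinates}
In stage $0$, the grouping of $S$ has one group for each column $v$ that is thick on $S$. The group consists of the entries in column $v$, and its core is $S\cap Z(v)$.

\begin{lemma}\label{lmzero}
Run stage $0$ on a block with $\|w\|\ge1/2$. With probability at least $2^{-d_0}$, either the random list has value at least $\log^5n$, or some leaf is $1$-good.
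\end{lemma}
\begin{proof}
Consider the extraction of one piece. Let $H_a$ be the set of entries $e$ such that $v$ is thick on $S_a$ and $|A(v,S_a)|>s_0$. Put $m_a=\nu(H_a)$. The potential
\[
\Phi_a=\sum_e\nu(e)\ln\big(1+|A(v,S_a)|\big)
\]
lies between $0$ and $\ln(1+b)$, and none of its terms increases with $a$.

Condition on $S_a$, and put $p(e)=\nu(e)/|A(v,S_a)|$ for $e\in H_a$. Then $\nu(e)\ge s_0p(e)$. Each coordinate that stops being active for $v$ lowers the term of $e$ by at least $p(e)/2$. Let $H_{ai}$ be the set of $e\in H_a$ with $i\in A(v,S_a)$. By (\ref{eqkill}), for $e\in H_{ai}$ the coordinate $i$ stops being active whenever the chosen group contains some $e'\in H_{ai}$ with $y_{v'i}\le y_{vi}$. By (\ref{eqhalf}), the Cauchy--Schwarz inequality and $\sum_ip(H_{ai})=m_a$, we get
\[
\E[\Phi_a-\Phi_{a+1}\mid S_a]\ \ge\ \frac{s_0}{4}\sum_{i=1}^{b}p(H_{ai})^2\ \ge\ \frac{s_0m_a^2}{4b}.
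\]
Summing over $a$ gives $\E[m_{a^*}^2]\le4b\ln(1+b)/(s_0r)\le\delta^2$. Hence $\E[m_{a^*}]\le\delta$.

Let $F$ be the set of all entries in the rows of the block, so that $\lambda\ge1/2$. At an internal node visited by the tracked entry $e$, let $X$ count the pieces $P$ on which $v$ is dense and $|A(v,P)|>s_0$. The last $\delta N$ pieces, (\ref{eqthick}) and the bound on $\E[m_{a^*}]$ give $\E[X]\le3\delta N$.

Call the node \emph{bad} if $X\ge cN/2$. At each depth this has probability at most $6\delta/c$. So more than $d/4$ visited nodes are bad with probability at most $24\delta/c<1/4$. At a node that is not bad, every blocked coordinate is active on more than $cN/2$ pieces $P$ with $|A(v,P)|\le s_0$. By double counting, at most $2s_0/c=s/d$ coordinates are blocked there. Thus at most $s$ coordinates are blocked at one or more of the visited nodes that are not bad.

Call $e$ \emph{light} at a leaf $\tau$ if $|A(v,C_\tau)|\le s$. Suppose first that the tracked entry is light at its leaf with probability less than $1/4$. Then, with probability at least $1/2$, it is not light and at most $d/4$ visited nodes are bad. In that event, some coordinate active at the leaf is blocked only at bad nodes. Since $\lambda2^{d/1024}\ge\frac12\log^6n$, Lemma \ref{lmgain} applies and we are done.

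Otherwise, with probability at least $1/8$, the tree is such that the tracked entry is light at its leaf with conditional probability at least $1/8$. There are $(2N)^d$ leaves. By (\ref{eqwalk}), at some leaf $\tau$ the light entries have $w_\tau$-weight at least $\lambda2^{-d}/8$. Some coordinate is a witness for a subset of them of weight at least $1/(16b2^{d_0})\ge\max(\lambda_1,1/K_1)$. As $\|w_\tau\|\le1$, this leaf is $1$-good.
\qed
\end{proof}

\subsection{Increasing the share of one coordinate}
In stage $j\ge1$, the grouping of $S$ is computed as follows. Let $k=s/\delta$, and repeat the following step $n^2$ times. Draw $k$ independent entries from $\nu$, with columns $v_1,\ldots,v_k$, and let
\[
S'=S\cap Z(v_1)\cap\cdots\cap Z(v_k).
\]
Consider the entries $(u,v)$ that are not yet in a group and satisfy $S'\subseteq Z(v)$. If their $\nu$-weight is at least $2^{-3d}$ and $|S'|\ge2^{-2d}|S|$, make them a new group with core $S'$.

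For every group $\Gamma$ formed at a node $\tau$, we \emph{record} the block with row set $C_\tau$ and with the weights $w_\tau$ restricted to $\Gamma$.

\begin{lemma}\label{lmgroup}
Let $1\le j\le J$ and $S\subseteq C_\tau$. Let $F$ be a set of entries with $\nu(F)\ge\delta/K_j$ and $|A(v,S)|\le s$ for all $(u,v)\in F$. The entries of $F$ that are in no group and whose column is thick on $S$ have expected $\nu$-weight at most $4\delta\nu(F)$.
\end{lemma}
\begin{proof}
Assign each entry of $F$ with a thick column to one pair $(A,Q)$ that Lemma \ref{lmdyadic} provides for its column. Let $F'$ be the set assigned to a given pair, and suppose that $\nu(F')\ge2^{-3d}$.

Condition on all $k$ entries of a step lying in $F'$. Then $Q\subseteq S'$, so $S'$ is large enough to be a core. Draw one more entry $(u,v)$ from $\nu$ conditioned on $F'$. If $S'\not\subseteq Z(v)$, then for some $i\in A$ the number $y_{vi}$ is strictly smaller than all of $y_{v_1i},\ldots,y_{v_ki}$. By symmetry, this has probability at most $s/(k+1)\le\delta$. Hence, with conditional probability at least $1/2$, the entries of $F'$ with $S'\not\subseteq Z(v)$ have weight at most $2\delta\nu(F')$. After such a step, the ungrouped part of $F'$ has weight at most $2\delta\nu(F')+2^{-3d}$.

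Each step is of this kind with probability at least $\frac122^{-3dk}\ge1/n$, since $dk=O(d^2)=o(\log n)$ by (\ref{eqbudget}). So all $n^2$ steps fail with probability at most $\exp(-n)$. The bound $2\delta\nu(F')+2^{-3d}$ is trivial when $\nu(F')<2^{-3d}$. Summing over the at most $2^{2d}$ pairs, the expected weight in question is at most
\[
2\delta\nu(F)+2^{-d}+2^{2d}\exp(-n)\,\nu(F)\ \le\ 4\delta\nu(F).
\]
Here we used $2^{-d}\le\delta^2/K_1$ and $2^{2d}\le n$.
\qed
\end{proof}

\begin{lemma}\label{lmstage}
Let $1\le j\le J$, and run stage $j$ on a $j$-good block. With probability at least $2^{-d_j}$, either the random list has value at least $\log^5n$, or $j<J$ and some recorded block is $(j+1)$-good.
\end{lemma}
\begin{proof}
Let $F$ be the set that makes the block $j$-good, let $i$ be its common witness, and let $\lambda=w(F)$. Call a node $\tau$ \emph{regular} if
\[
w_\tau(F)\ge\delta2^{-d}\lambda\qquad\text{and}\qquad w_\tau(F)\ge\delta\|w_\tau\|/K_j .
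\]
There are $(2N)^h$ nodes at depth $h$. By (\ref{eqwalk}), the visited node at this depth violates the first condition with probability at most $\delta2^{h-d}\le\delta$. It violates the second with probability at most $\delta\|w\|/(K_j\lambda)\le\delta$.

Call a group $\Gamma$ \emph{rich} if $\nu(F\cap\Gamma)>\nu(\Gamma)/K_{j+1}$. When $j=J$ there are no rich groups, because $K_{J+1}=1$. A rich group at a regular node $\tau$ satisfies
\[
w_\tau(F\cap\Gamma)>\frac{w_\tau(\Gamma)}{K_{j+1}}\ge\frac{2^{-3d}\cdot\delta2^{-d}\lambda_j}{K_1}\ge2^{-8d}=\lambda_{j+1},
\]
so its recorded block is $(j+1)$-good. We may therefore assume that the event $\mathcal{W}$, that some regular node has a rich group, has probability less than $1/4$.

Consider the extraction of one piece at a regular node. Let $T_a$ be the set of entries $e\in F$ that have $i\in A(v,S_a)$ and lie in a group of $S_a$ that is not rich. Put $m_a=\nu(T_a)$. We use the nonincreasing potential
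\[
\Phi_a=\nu\big(\{e\in F: i\in A(v,S_a)\}\big)\le\nu(F).
\]
Condition on $S_a$ and its grouping. For $e\in T_a$, let $U=\{e'\in T_a:y_{v'i}\le y_{vi}\}$. The groups meeting $U$ are not rich, so their total $\nu$-weight is at least $K_{j+1}\nu(U)$. If one of them is chosen, then $i\notin A(v,S_{a+1})$ by (\ref{eqkill}). By (\ref{eqhalf}), the expected decrease of the potential is thus at least $K_{j+1}m_a^2/2$. Summing over $a$, and using $\nu(F)\ge\delta/K_j$, we obtain
\[
\E[m_{a^*}^2]\le\frac{2\nu(F)}{K_{j+1}r}=\frac{\delta^3\nu(F)}{K_j}\le\delta^2\nu(F)^2 .
\]
Hence $\E[m_{a^*}]\le\delta\nu(F)$.

Now let the tracked entry $e$ visit a regular internal node. Call a piece \emph{harmful} if it is one of the last $\delta N$ pieces, or if it was extracted and one of the following held:
\begin{itemize}
\item[(a)] $v$ was not thick on $S_{a^*}$, but is dense on the piece;
\item[(b)] $v$ was thick on $S_{a^*}$, but $e$ was in no group of $S_{a^*}$;
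\item[(c)] $e\in T_{a^*}$.
\end{itemize}
These have probability at most $\delta$, $4\delta$ and $\delta$, by (\ref{eqthick}), Lemma \ref{lmgroup} and the last paragraph, respectively. So the expected number of harmful pieces is at most $7\delta N$.

Call a visited internal node \emph{bad} if it is not regular or has at least $cN$ harmful pieces. At each depth this has probability at most $2\delta+7\delta/c=450\delta$. So more than $d/4$ visited nodes are bad with probability at most $1800\delta<1/4$.

Suppose that $\mathcal{W}$ does not occur. Then, at a regular node, every piece on which $v$ is dense and $i$ is active is harmful. Thus $i$ is blocked only at bad nodes. Being a witness of $e$, the coordinate $i$ is also active at the leaf that $e$ reaches. The event required in Lemma \ref{lmgain} therefore has probability at least $1/2$. Finally, $\lambda2^{d/1024}\ge2^{d/2048}\ge8\log^5n$, so that lemma applies.
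\qed
\end{proof}

\section{An Approximation Algorithm for Boxicity and Cubicity}\label{secapprox}
We first combine the stages into a procedure for finding one good list.

\begin{lemma}\label{lmlist}
Suppose that the matrix has a model of dimension $b$. Given a block $(C,w)$ with $|C|\ge\sqrt n$ and $\|w\|\ge1/2$, a list of value at least $\log^5n$ can be found in polynomial time with probability at least $1/n$.
\end{lemma}
\begin{proof}
Run stage $0$ on $(C,w)$, and run stage $1$ on each of its leaves. For $1\le j<J$, run stage $j+1$ on every block recorded in a run of stage $j$. Sample one list from each tree, and return the sampled list of largest value in $(C,w)$.

Within a tree of stage $j$, row sets shrink by a factor of at most $N^{d}=2^{2r_jd_j^2}$. By (\ref{eqbudget}), the total shrinkage over all stages is $n^{o(1)}$, so every block has enough rows. Such a tree has at most $2(2N)^d$ nodes. For $j\ge1$, each node records at most $Nr2^{3d}$ blocks. So a tree has $2^{O(r_jd_j^2)}$ nodes and recorded blocks, and by (\ref{eqbudget}) there are $n^{o(1)}$ nodes in all. The weights are rationals of polynomial length, and each node is processed in polynomial time.

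The value of a list in $(C,w)$ is at least its value in any block derived from $(C,w)$. Apply Lemma \ref{lmzero}, and then Lemma \ref{lmstage} for $j=1,2,\ldots$ to a $j$-good block, until a list of value at least $\log^5n$ appears. This succeeds with probability at least $2^{-(d_0+\cdots+d_J)}\ge1/n$.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{thmat}]
Suppose that a model of dimension $b$ exists. We cover the entries greedily. Let $W\ne\emptyset$ be the set of entries not yet covered, and let $D=\lceil\log n\rceil+1$. For some $\Delta\in\{2^0,\ldots,2^{D-1}\}$, the set $C'$ of rows containing more than $\Delta/2$ and at most $\Delta$ entries of $W$ satisfies $\Delta|C'|\ge|W|/D$.

If $|C'|<2\sqrt n$, then a list consisting of one row of $C'$ covers at least $|W|/(4D\sqrt n)$ entries of $W$. Otherwise choose $C\subseteq C'$ whose size is a power of two and at least $\sqrt n$. Give weight $1/(\Delta|C|)$ to the entries of $W$ in these rows, and weight zero to the others. This is a block with $\|w\|\ge1/2$. Run Lemma \ref{lmlist} on it $n^3$ times. Except with probability $\exp(-n^2)$, we find a list that covers at least $\Delta\log^5n\ge|W|\log^5n/(nD)$ entries of $W$.

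In both cases an $\Omega(\log^4n/n)$ fraction of $W$ gets covered. Initially $|W|\le n^2$, so $O(n/\log^3n)$ rounds suffice. If some round fails to cover this fraction, we instead output the lists consisting of one row each.
\qed
\end{proof}

\begin{proof}[of Theorem \ref{thmain}]
We may assume that $G$ is not complete. Index the rows and columns of a matrix by $V$, and put a zero at $(u,v)$ exactly when $u=v$ or $uv\in E$. Two intervals $[\alpha_u,\beta_u]$ and $[\alpha_v,\beta_v]$ meet if and only if $\alpha_u\le\beta_v$ and $-\beta_u\le-\alpha_v$. So the matrix has a model of dimension $2\,box(G)$.

Conversely, take a list of length $m$. Let $\alpha(v)$ be the first position holding a row of $Z(v)$, and let $\beta(v)$ be the first position holding $v$. Each is defined as $m+1$ if there is no such position. Whenever $u\in Z(v)$ we have $\alpha(v)\le\beta(u)$. Hence the intervals $[\alpha(v),\beta(v)]$ are nonempty and define an interval supergraph of $G$. If the list covers $(u,v)$, then $\beta(u)<\alpha(v)$, so $u$ and $v$ are nonadjacent in this supergraph.

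The lists of Theorem \ref{thmat} thus give a box representation $\mathcal{B}$. If $2\,box(G)\le b$, then $|\mathcal{B}|=O(n/\log^3n)\le n/b$ with probability at least $1-2^{-n}$. Otherwise $|\mathcal{B}|\le n<(2n/b)\,box(G)$. So we can take $\rho(n)=2n/b$.

For cubicity we form two representations and return the smaller one. The first is obtained from $\mathcal{B}$ by Lemma \ref{lmcube}. The second has one unit interval graph for each vertex $u$, in which $u$ receives $[0,1]$, its neighbors receive $[1,2]$, and the other vertices receive $[2,3]$. If $2\,cub(G)\le b$, then also $2\,box(G)\le b$. In that case the first representation has dimension $O(n/\log^2n)\le n/b$, on the same event as above. Otherwise the second has dimension $n<(2n/b)\,cub(G)$.
\qed
\end{proof}

\subsection{Approximating partial order dimension}
A realizer of a poset $\mathcal{P}$ is a set of linear extensions whose intersection is $\mathcal{P}$. The dimension $dim(\mathcal{P})$ is the least size of a realizer.
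\begin{corollary}\label{corposet}
Given a poset $\mathcal{P}$ on $n$ elements, a randomized polynomial time algorithm computes a realizer whose size is at most $\rho(n)\cdot dim(\mathcal{P})$ with probability at least $1-2^{-n}$.
\end{corollary}
\begin{proof}
Put a zero at $(u,v)$ exactly when $u\le v$ in $\mathcal{P}$. The positions of the elements in the orders of a smallest realizer give a model of dimension $dim(\mathcal{P})$.

Given a list, define $\alpha(v)$ as above. If $v\le v'$, then $\alpha(v)\ge\alpha(v')$. So sorting by decreasing $\alpha$, with ties broken by a fixed linear extension, gives a linear extension. If the list covers $(u,v)$, then $\alpha(u)<\alpha(v)$, so $v$ precedes $u$. The lists of Theorem \ref{thmat} therefore give a realizer. Its size is bounded as in the proof of Theorem \ref{thmain}.
\qed
\end{proof}

\subsection{Approximating chain covers and threshold dimension}
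A bipartite graph is a chain graph if the neighborhoods of the vertices on one side are nested. The chain cover number of a bipartite graph is the least number of chain subgraphs covering its edges. The threshold dimension of a graph is the least number of threshold subgraphs covering its edges.
\begin{corollary}\label{corchain}
The chain cover number of a bipartite graph on $n$ vertices, and the threshold dimension of a split graph on $n$ vertices, can be approximated within a factor $\rho(n)$ in randomized polynomial time.
\end{corollary}
\begin{proof}
Take the biadjacency matrix of the bipartite graph. Every chain graph has real vertex labels $x_u,y_v$ such that $uv$ is an edge exactly when $x_u>y_v$. So a cover by $k$ chain subgraphs gives a model of dimension $k$. Conversely, the entries covered by a list form a chain subgraph. Now use Theorem \ref{thmat} as before.

Given a split graph $G$, one can construct in polynomial time a graph on the same vertex set whose boxicity equals the threshold dimension of $G$ \cite{ABhC}. Theorem \ref{thmain} applies to that graph.
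\qed
\end{proof}

\appendix
\section{Appendix}
\begin{proof}[of Lemma \ref{lmdyadic}]
Let $D=\lceil\log n\rceil+1$. For each coordinate $i$, sort $S$ by increasing $x_{ui}$, breaking ties arbitrarily. For $0\le h<D$, cut this order into consecutive segments of $2^h$ rows, starting from the beginning and discarding any remainder. Every prefix of the order is a disjoint union of at most $D$ segments.

Given a set $A$ of at most $s$ coordinates, an \emph{$A$-cell} is obtained by intersecting $S$ with one segment for each $i\in A$. Our family consists of all pairs $(A,Q)$ where $Q$ is an $A$-cell with $|Q|\ge\epsilon D^{-s}|S|$.

Let $v$ be a column as in the statement, and let $A=A(v,S)$. The set $Z(v)\cap S$ is obtained by intersecting $S$ with one prefix for each $i\in A$. It is therefore a union of at most $D^s$ $A$-cells, and one of them has at least $\epsilon D^{-s}|S|$ rows. So the family has the required property.

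There are at most $(bD+1)^s$ ways to choose $A$ and a segment length for each $i\in A$. For each choice the cells are pairwise disjoint, so at most $D^s/\epsilon$ of them belong to the family. Since $b\le2^{2\ell}$ and $D\le2^{\ell+1}$, the size of the family is at most
\[
\frac{(bD+1)^sD^s}{\epsilon}\le2^{s(4\ell+3)+d+13}\le2^{2d}.
\]
The same inequality gives $\epsilon D^{-s}\ge2^{-2d}$.
\qed
\end{proof}
\end{document}
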